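# A short proof that the central polynomials of the Grassmann algebra are not finitely based

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bekh-Ochir and Rankin proved that, over any field of characteristic $p>2$, the $T$-space of central polynomials of the infinite-dimensional Grassmann algebra, unitary or nonunitary, is not finitely based. We give a short proof from the definitions. It needs no description of the identities or central polynomials of the algebra, and it treats both algebras and all such fields at once. The main observation is that the cyclic derivatives of a central polynomial vanish on the Grassmann algebra.

## 1. Introduction

Let $k$ be any field, finite or infinite, of characteristic $p>2$. Let $G$ be the unitary Grassmann algebra over $k$ on generators $e_1,e_2,\dots$, and let $G_0$ be its subalgebra of elements without constant term. Let $k_1\langle X\rangle$ and $k_0\langle X\rangle$ be the free unitary and nonunitary associative algebras on $X=\{x_1,x_2,\dots\}$. Throughout, $(F,R)$ denotes either of the pairs

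$$(k_1\langle X\rangle,\ G),\qquad (k_0\langle X\rangle,\ G_0).$$

A *$T$-space* is a subspace of $F$ invariant under all endomorphisms of $F$. The $T$-space generated by $S\subseteq F$ is the span of all $f(g_1,\dots,g_r)$ with $f\in S$ and $g_j\in F$. A $T$-space is *finitely based* if it is generated by a finite set.

Let $C(R)$ be the $T$-space of all $f\in F$ whose values on $R$ are central. Put

$$w_m=\prod_{i=1}^m [x_{2i-1},x_{2i}]\,x_{2i-1}^{p-1}x_{2i}^{p-1}\qquad(m\ge1).$$

**Theorem.** *The polynomial $w_m$ lies in $C(R)$ and is not an identity of $R$. It does not lie in the $T$-space generated by the elements of $C(R)$ that involve fewer than $2m$ variables.*

*Consequently, no $T$-space $V\subseteq C(R)$ containing infinitely many of the $w_m$ is finitely based. In particular, neither $C(G)$ nor $C(G_0)$ is finitely based.*

In [1], $CP(R)$ denotes the $T$-space generated by the elements of $C(R)$ that have no constant term and are not identities. It lies in $C(R)$ and contains every $w_m$. The Theorem therefore includes both main results of [1], Theorems 2.2 and 3.1.

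### Previous work

Shchigolev [13] showed that the $w_m$ generate a $T$-space that is not finitely based when $k$ is infinite. Over infinite fields, generators of $C(G)$ were found independently by Bekh-Ochir and Rankin [2], by Brandão, Koshlukov, Krasilnikov and da Silva [5], and by Grishin [10].

Combining that description with [13, Lemma 13] shows that $C(G)$ is not finitely based. This is the shortest earlier route known to me; see [5] and the account in [8, §2]. The paper [5] also proves that every strictly larger $T$-space is finitely based, which we do not reprove.

Bekh-Ochir and Rankin [1] established the absence of a finite basis for both $G$ and $G_0$ over every field of characteristic $p>2$, answering a question of Okhitin [11]. Their proof starts from descriptions of the central polynomials [2, 3] and of the identities (including those in [3, 6]). It continues with a normal form and a series of commutator calculations.

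### What is new

The contribution is the proof. The arguments above first determine all central polynomials and then study substitutions into the generators. We replace both stages with Lemma 1, which applies directly to an arbitrary central polynomial. No basis of identities, normal form or reduction to multihomogeneous polynomials is needed, so finite fields require no separate treatment. The proof uses no cited result.

The tools have known sources. The element $D$ in Lemma 1 is a value of the cyclic derivative of Rota, Sagan and Stein [12]. The algebra $A$ in Lemma 2 is an algebra of even differential forms with the Fedosov product (see [7]). Feigin and Shoikhet [9] related that product to the identity $[[x,y],z]=0$, and [4] studies this relation over the integers and finite fields. The functional $\tau$ rests on the fact, familiar from the Cartier operator, that $t^{p-1}dt$ is not exact.

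## 2. The proof

Write $g=g_++g_-$ for the decomposition of $g\in G$ into its even and odd parts. Even elements are central, while odd elements anticommute and have square zero. Hence every commutator

$$[g,h]=2g_-h_-$$

is even. If a generator $e$ does not occur in $g$, then $eg=0$ implies $g=0$. Since $[e,g]=2eg_-$, the central elements of $R$ are exactly its even elements. Note also that $eGe=0$ for every generator $e$.

For an algebra $A$, let $[A,A]$ denote the linear span of its commutators.

### Step 1. Perturbing a central polynomial

**Lemma 1.** *Let $f(x_1,\dots,x_r)\in C(R)$, and let $A$ be a subalgebra of $G$ containing $1$. If $a_1,\dots,a_r,b\in A\cap R$ and $bGb=0$, then for each $j$,*

$$f(a_1,\dots,a_j+b,\dots,a_r)-f(a_1,\dots,a_r)\in[A,A].$$

*Proof.* Let $y$ be any element of $R$ with $yGy=0$, and expand $f(a_1,\dots,a_j+y,\dots,a_r)$. The terms containing $y$ at least twice vanish. The terms containing $y$ once have the form $u_syv_s$, where $u_s,v_s\in A$ do not depend on $y$. Putting $D=\sum_s v_su_s$, we obtain

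$$f(a_1,\dots,a_j+y,\dots,a_r)-f(a_1,\dots,a_r)=\sum_s u_syv_s=yD+\sum_s[u_s,\,yv_s].\tag{1}$$

The values of $f$ on $R$ are even, and so are commutators. Hence $yD$ is even.

Choose distinct generators $e,e'$ that do not occur in $D$. Taking $y=e$ gives $eD_+=0$, and taking $y=ee'$ gives $ee'D_-=0$. Thus $D=0$. Now take $y=b$ in (1). $\square$

### Step 2. A subalgebra of $G$ with a trace

Fix $n=2m$. For $1\le i\le n$, let

$$t_i=\xi_{i,1}\eta_{i,1}+\dots+\xi_{i,p-1}\eta_{i,p-1},$$

where all the $\xi_{i,l}$ and $\eta_{i,l}$ are distinct generators chosen from $e_{n+1},e_{n+2},\dots$. The $p-1$ summands of $t_i$ are central and have square zero. Therefore

$$t_i^p=0,\qquad t_i^{p-1}=(p-1)!\prod_l\xi_{i,l}\eta_{i,l},$$

and so

$$\omega=t_1^{p-1}\cdots t_n^{p-1}\,e_1\cdots e_n\ne0 .$$

Let $\Omega\subseteq G$ be the unitary subalgebra generated by $t_1,\dots,t_n,e_1,\dots,e_n$. It is spanned by the monomials

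$$t_1^{\alpha_1}\cdots t_n^{\alpha_n}\,e_{i_1}\cdots e_{i_q}\qquad(0\le\alpha_i<p,\quad 1\le i_1<\dots<i_q\le n).\tag{2}$$

Each of them divides $\omega$, so is nonzero. Distinct ones involve disjoint sets of standard basis elements of $G$. They therefore form a basis, and $\Omega$ is the tensor product of $k[t_1,\dots,t_n]/(t_1^p,\dots,t_n^p)$ with the exterior algebra on $e_1,\dots,e_n$. We call $q$ the *form degree* of (2).

In characteristic $p$, the derivations $\partial/\partial t_i$ respect the relations $t_l^p=0$. Thus $\Omega$ carries the usual differential

$$d=\sum_{i=1}^n e_i\,\frac{\partial}{\partial t_i}.$$

It raises form degree by one and satisfies $dt_i=e_i$, $d^2=0$, and $d(ab)=(da)b+a\,db$ for even $a$.

Let $\tau:\Omega\to k$ take the coefficient of $\omega$ in the basis (2). Since $\partial/\partial t_i$ never produces the power $t_i^{p-1}$, we have $\tau(d\Omega)=0$.

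For even $a\in\Omega$ write $\hat a=a+da$, and put

$$A=\{\hat a : a\in\Omega\text{ even}\}.$$

**Lemma 2.** *The subspace $A$ is a subalgebra of $G$ containing $1$, and $\tau([A,A])=0$.*

*Proof.* We have $\hat1=1$. For even $a,b\in\Omega$, the element $da\,db=d(a\,db)$ is killed by both $d$ and $\tau$. Hence

$$\hat a\,\hat b=ab+da\,db+d(ab)=\hat c,\qquad\text{where } c=ab+da\,db,$$

and $\tau([\hat a,\hat b])=2\tau(da\,db)=0$. $\square$

### Step 3. Proof of the Theorem

Let $\varphi:F\to A\cap R$ be the evaluation sending $x_i$ to $\hat t_i=t_i+e_i$ for $i\le n$, and all other variables to $0$. We show that the linear functional

$$\lambda_m=\tau\circ\varphi:F\to k$$

is nonzero on $w_m$ but vanishes on every substitution instance of a central polynomial in fewer than $n$ variables.

*The value on $w_m$.* For $u,v\in G$, the central element $u_-v_-$ annihilates both $u_-$ and $v_-$. Therefore

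$$[u,v]\,u^{p-1}v^{p-1}=2\,u_-v_-\,u_+^{p-1}v_+^{p-1}.\tag{3}$$

The right side is even, so $w_m\in C(R)$. Formula (3) also gives $\varphi(w_m)=2^m\omega$. Thus $w_m$ is not an identity of $R$, and

$$\lambda_m(w_m)=2^m\ne0.\tag{4}$$

*Fewer variables.* Let $f(x_1,\dots,x_r)\in C(R)$ with $r<n$, and let $g_1,\dots,g_r\in F$. Write $\varphi(g_j)=\hat a_j$, and let $h_j$ be the component of $a_j$ of form degree $0$.

Then $a_j-h_j$ is a sum of terms $b$, each a scalar multiple of a monomial (2) of positive even form degree. Each such $b$ is divisible by some $e_i$ with $i\le n$, and $db$ is divisible by the same $e_i$. Hence $\hat b\in A\cap G_0$ and $\hat b\,G\,\hat b=0$. By Lemmas 1 and 2, we may remove the summands $\hat b$ from the arguments of $f$, one at a time, without changing the value of $\tau$. This gives

$$\lambda_m\bigl(f(g_1,\dots,g_r)\bigr)=\tau\bigl(f(\hat a_1,\dots,\hat a_r)\bigr)=\tau\bigl(f(h_1+dh_1,\dots,h_r+dh_r)\bigr).$$

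The $h_j$ are central and have form degree $0$. The $dh_j$ have form degree $1$, anticommute, and have square zero. So each nonzero term in the expansion of $f(h_1+dh_1,\dots,h_r+dh_r)$ contains each $dh_j$ at most once, and has form degree at most $r$. Since $\omega$ has form degree $n>r$, we conclude that

$$\lambda_m\bigl(f(g_1,\dots,g_r)\bigr)=0.\tag{5}$$

By (4) and (5), $w_m$ is not in the $T$-space generated by the elements of $C(R)$ in fewer than $2m$ variables.

Finally, suppose that a $T$-space $V\subseteq C(R)$ is generated by a finite set. That set involves only $x_1,\dots,x_r$ for some $r$. Hence $w_m\notin V$ whenever $2m>r$. $\blacksquare$

## 3. Shchigolev's examples

The Theorem applies to the $T$-space generated by the $w_m$, with or without the identities of $R$ adjoined, and with or without $1$ in the unitary case. This recovers the corresponding corollaries of [1], which extend [13, Theorem 4] to arbitrary fields of characteristic $p>2$.

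The last corollary of [1], which extends [13, Theorem 5], follows from the same functional.

**Corollary.** *The $T$-space of $F$ generated by any infinite set of the polynomials*

$$s_m=\prod_{i=1}^m x_{2i-1}^{p-1}\,x_{2i}\,x_{2i-1}\,x_{2i}^{p-1}$$

*is not finitely based.*

*Proof.* For $u,v\in G$ we have $u^p=u_+^p+p\,u_+^{p-1}u_-=u_+^p$, and so

$$u^{p-1}vuv^{p-1}=u_+^pv_+^p-[u,v]\,u^{p-1}v^{p-1}.$$

By (3) this is even, so $s_m\in C(R)$. Since $t_i^p=0$, we also get $\lambda_m(s_m)=(-2)^m\ne0$. But by (5), any finitely based $T$-space contained in $C(R)$ is annihilated by $\lambda_m$ for all large $m$. $\square$
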